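\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks
\title{Permutations of lacunary series without gap conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aistleitner, Berkes and Tichy proved that, under the Hadamard gap condition, a two-term Diophantine condition $\mathbf D_2$ characterizes the permutation-invariant central limit theorem for $f(n_kx)$. We show that the gap condition can be replaced by a very weak Khinchin inequality, whose $L^q$ constants may grow like $q^{o(q)}$; Hadamard gaps give $O(\sqrt q)$. Among all sequences for which these constants are finite, we obtain a necessary and sufficient criterion. We also extend the permuted law of the iterated logarithm to Sidon sets, and prove that $\mathbf D_2$ is necessary for it, which those authors left open.
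\end{abstract}

\section{Introduction}

Let $(n_k)_{k\ge1}$ be an increasing sequence of positive integers. Under the Hadamard gap condition $\inf n_{k+1}/n_k>1$, the functions $\cos2\pi n_kx$ satisfy the central limit theorem (Salem and Zygmund \cite{sz}) and the law of the iterated logarithm (Erd\H os and G\'al \cite{eg}). For other periodic functions the arithmetic of the sequence matters \cite{gap,ab}, and Fukuyama \cite{fu} found that the order of the terms matters too. Aistleitner, Berkes and Tichy \cite{abt} proved that for Hadamard sequences the CLT for $f(n_kx)$ survives all rearrangements exactly when the equations $an_k+bn_l=c\ne0$ have boundedly many solutions.

No weaker gap condition guarantees permutation-invariance, even for the cosine \cite{weak}. The criteria for subexponential sequences in \cite{abt,weak,surv,hlp} require information on linear equations with arbitrarily many unknowns. We show that in a large class of sequences two unknowns suffice.

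Write $e(x)=e^{2\pi ix}$. For $q\ge2$, let $\Lambda(q)\le\infty$ be the best constant in the inequality
\begin{equation}\label{khin}
\Big\|\sum c_ke(n_kx)\Big\|_q\le\Lambda(q)\Big(\sum|c_k|^2\Big)^{1/2}.
\end{equation}
Norms and distributions refer to Lebesgue measure on $(0,1)$, and $\|\cdot\|=\|\cdot\|_2$. By results of Rudin \cite{ru} and Pisier \cite{pi}, the bound $\Lambda(q)\ll\sqrt q$ characterizes the Sidon sets of harmonic analysis. These include all finite unions of Hadamard sequences. If every $n_k$ is a sum of at most $r$ distinct powers of $3$, then $\Lambda(q)\ll q^{r/2}$ (Bonami \cite{bo}). We will need only
\begin{equation}\label{growth}
\log\Lambda(q)=o(q\log q)\qquad(q\to\infty).
\end{equation}
Section 2 treats the cosine, Section 3 treats general $f$, and Section 4 contains the proofs.

\section{The trigonometric system}

\begin{thm}\label{trig}
Assume (\ref{growth}). Then
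\begin{equation}\label{cos}
N^{-1/2}\sum_{k=1}^N\cos2\pi n_{\sigma(k)}x\overset{\mathcal D}{\longrightarrow}\mathcal N(0,1/2)
\end{equation}
holds for every permutation $\sigma$ if and only if the number of solutions of $n_k\pm n_l=c$ is bounded uniformly in $c\ne0$.
\end{thm}

Inequality (\ref{khin}) for a fixed exponent is not enough.

\begin{thm}\label{ex1}
For every $q$ there is a sequence with $\Lambda(q)<\infty$ which satisfies the Diophantine condition of Theorem \ref{trig}, and even condition $\mathbf D_2^*$ below, but for which (\ref{cos}) fails with $\sigma$ the identity.
\end{thm}

Our proof of Theorem \ref{trig} uses that $\Z$ is torsion free, and the analogue for the Walsh system is false. Consider the frequencies $y\otimes y$, where $0\ne y\in\mathbb F_2^m$. Sums of two distinct ones are all different. For even $q$, if $\sum_{i\le q}y_i\otimes y_i=0$, then the rows of the matrix $(y_1,\dots,y_q)$ lie in one of at most $2^{q^2}$ self-dual codes. The positions of such a code split into two halves, each determining the other, so Cauchy--Schwarz gives $\Lambda(q)\le2^q$. But a Gauss sum $\sum_y(-1)^{Q(y)}$ is either zero or of modulus at least $2^{m/2}$, so it is not asymptotically normal. A union of such sets in independent coordinates, with $m$ growing rapidly, is a counterexample.

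\section{The system $f(nx)$}

We consider real functions $f\in L^2(0,1)$ of period $1$ such that
\begin{equation}\label{f}
\int_0^1f(x)\,dx=0,\qquad\sum_{|j|>J}|\hat f(j)|^2\ll J^{-\alpha}\quad\text{for some }\alpha>0.
\end{equation}
The decay condition holds for all H\"older functions, and for the functions of bounded variation treated in the proofs of \cite{abt}. For a permutation $\sigma$ put
$$
S_N=\sum_{k=1}^Nf(n_{\sigma(k)}x),\qquad\gamma_N=\|S_N\|^2/N.
$$
Following \cite{abt}, we say that $(n_k)$ satisfies

\medskip
{\bf Condition $\mathbf D_2$}, if for all nonzero integers $a,b$ the number of solutions of $an_k+bn_l=c$ is bounded uniformly in $c\ne0$;

\medskip
{\bf Condition $\mathbf D_2^*$}, if in addition each equation $an_k+bn_l=0$ has only finitely many solutions with $k\ne l$.

\begin{thm}\label{main}
Assume (\ref{growth}). Then $\mathbf D_2$ is necessary and sufficient for
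\begin{equation}\label{clt}
\int_0^1e^{isS_N/\sqrt N}\,dx-e^{-s^2\gamma_N/2}\longrightarrow0\qquad(s\in\R)
\end{equation}
to hold for every $\sigma$ and every $f$ satisfying (\ref{f}). Under $\mathbf D_2$, the sequence $S_N/\sqrt N$ converges in distribution if and only if $\gamma=\lim\gamma_N$ exists, and the limit is $\mathcal N(0,\gamma)$. Under $\mathbf D_2^*$ we have $\gamma_N\to\|f\|^2$.
\end{thm}

This follows from a more precise result. Put
$$
M(q)=\limsup_{|I|\to\infty}|I|^{-1/2}\Big\|\sum_{k\in I}\cos2\pi n_kx\Big\|_q,
$$
where $I$ runs through the finite sets of indices. Clearly $M(q)\le\Lambda(q)$. We say that $(n_k)$ satisfies

\medskip
{\bf Condition $\mathbf M$}, if $\displaystyle\liminf_{q\to\infty}\frac{\log M(q)}{q\log q}=0$.

\begin{thm}\label{iff}
Assume that $\Lambda(q)<\infty$ for every $q$. Then (\ref{clt}) holds for every $\sigma$ and every $f$ satisfying (\ref{f}) if and only if $\mathbf D_2$ and $\mathbf M$ hold.
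\end{thm}

Thus, for these sequences, $\mathbf D_2$ forces a dichotomy. Either every $M(q)$ has its Gaussian value, or $M(q)\ge q^{cq}$ for some $c>0$ and all large $q$. We have not been able to decide whether the second alternative occurs. If it does not, (\ref{growth}) can be weakened to the finiteness of all $\Lambda(q)$.

The necessity of $\mathbf D_2$ requires no hypothesis and extends to the LIL. For Hadamard sequences, necessity for the CLT is due to \cite{abt}; necessity for the LIL is left open there, after Theorem 3.4.

\begin{thm}\label{nec}
Let $(n_k)$ be any sequence violating $\mathbf D_2$. There are a trigonometric polynomial $f\ne0$ of mean zero and a permutation such that $\gamma_N\to\|f\|^2$, a subsequence of $S_N/\sqrt N$ has a non-Gaussian limit distribution, and
$$
\limsup_{N\to\infty}\frac{S_N}{\sqrt{2N\log\log N}}\ge1.1\,\|f\|
$$
on a set of measure at least $1/4$.
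\end{thm}

The next result is stated for Hadamard sequences in \cite{abt}, and proved for them under $\mathbf D_2^*$ in \cite{lil}.

\begin{thm}\label{thlil}
Assume $\Lambda(q)\ll\sqrt q$ and $\mathbf D_2$. If $f$ satisfies (\ref{f}) and $\sigma$ is a permutation with $\gamma_N\to\gamma$, then
\begin{equation}\label{eqlil}
\limsup_{N\to\infty}\frac{S_N}{\sqrt{2N\log\log N}}=\gamma^{1/2}\qquad\textup{a.e.}
\end{equation}
\end{thm}

Here a hypothesis much stronger than (\ref{growth}) is needed.

\begin{thm}\label{ex2}
There are a sequence satisfying $\Lambda(q)\ll q$ and $\mathbf D_2^*$, and a permutation, such that for $f(x)=\{x\}-1/2$ the limsup in (\ref{eqlil}) is infinite a.e.
\end{thm}

\section{Proofs}

Put $E_d=\{jn_k:0<|j|\le d,\ k\ge1\}$. For frequencies in $E_d$, inequality (\ref{khin}) holds with the constant $2d\Lambda(q)$. Under $\mathbf D_2$, each $c\ne0$ has at most $g=g(d)$ representations $c=a+b$ with $a,b\in E_d$.

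For a finite set $A$ let $F_A=\sum_{a\in A}e(ax)$. Write $\Sigma y$ for the sum of the entries of a tuple $y$, and let $r_m(s)$ be the number of $y\in A^m$ with $\Sigma y=s$. Call $y\in A^m$ \emph{reduced} if no two entries add up to zero. Call it \emph{rigid} if its permutations are the only tuples in $A^m$ with the same sum. Let $R_p$ be the number of reduced $p$-tuples with sum zero.

\subsection{Counting solutions}

In this subsection we assume $\mathbf D_2$, $\mathbf M$, and $\Lambda(q)<\infty$ for all $q$. We fix $d$ and let $A=-A$ run through finite subsets of $E_d$, with $N=|A|\to\infty$. We will prove that $R_p=o(N^{p/2})$. An entropy argument first shows that almost all tuples are rigid. We then show that if $R_p$ were large, chains of solutions would make the moments grow too fast.

Splitting $A$ into $d$ symmetric parts, each contained in a dilate of $\{\pm n_k\}$, gives
\begin{equation}\label{mom}
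\|F_A\|_q\le(2dM(q)+o(1))\sqrt N.
\end{equation}
Since $\sum_sr_i(s)r_j(s)=r_{i+j}(0)$, we have for fixed $i,j$
\begin{equation}\label{en}
\sum_sr_i(s)r_j(s)\ll N^{(i+j)/2},\qquad
\sum_{\substack{v,w\in A\\v\ne w}}r_i(v-w)r_j(v-w)\ll N^{(i+j)/2}.
\end{equation}

The following lemma is a form of the radial isotropy theorem of Barthe \cite{ba} and Forster \cite{fo}. The idea of using such scalings to limit short dependencies among real vectors comes from \cite{bdwy,dsw}.

\begin{lmm}\label{forster}
Let $\mu$ be a probability measure with full support on a finite family $(v_a)$ of real vectors. Suppose that $\mu$ is an average of uniform distributions on linearly independent subfamilies of size $t$. Then there is a linear map $v_a\mapsto u_a\in\R^t\setminus\{0\}$ with
$$
\sum_{a,b}\mu(a)\mu(b)\cos^2\angle(u_a,u_b)\le2/t.
$$
\end{lmm}

\emph{Proof.} After a generic linear map the given subfamilies are bases of $\R^t$. Put $Q(\theta)=\sum e^{\theta_a}v_av_a^T$. By Cauchy--Binet, $\det Q\gg\exp(\sum_{a\in B}\theta_a)$ for each of these bases $B$. Hence $\log\det Q-t\sum\mu(a)\theta_a$ is bounded below, so its gradient takes arbitrarily small values. With $u_a=Q^{-1/2}v_a$, its partial derivatives are $e^{\theta_a}|u_a|^2-t\mu(a)$. We can therefore arrange that $e^{\theta_a}|u_a|^2\ge t\mu(a)/2$ for all $a$. Since $\sum e^{\theta_a}u_au_a^T$ is the identity, $\sum_a\mu(a)\cos^2\angle(u_a,u)\le2/t$ for every $u\ne0$. \quad$\square$

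\begin{lmm}\label{rigid}
For every fixed $m$, all but $o(N^m)$ tuples in $A^m$ are rigid.
\end{lmm}

\emph{Proof.} Let $X_1,X_2,\dots$ be independent and uniform on $A$. Put $T_t=X_1+\dots+X_t$, and let $\phi(t)=H(X_1\mid T_t)$ be the conditional entropy. Conditioning on $X_{t+1}$ shows that $\phi(t+1)\ge\phi(t)$. The chain rule gives
\begin{equation}\label{chainrule}
H(X_1,\dots,X_i\mid T_t)=\phi(t)+\dots+\phi(t-i+1)\qquad(i\le t).
\end{equation}
In particular, by Jensen's inequality and (\ref{mom}),
\begin{equation}\label{entropy}
\sum_{u\le t}\phi(u)=\E\log r_t(T_t)\le\log\frac{r_{2t}(0)}{N^t}\le2t\log(2dM(2t))+o(1).
\end{equation}

Let $Y=(X_1,\dots,X_m)$. Choose $Y'$ uniformly among the $m$-tuples with sum $\Sigma Y$, independently of the later $X_i$. Replacing $Y$ by $Y'$ changes neither the joint law of the $X_i$ nor the value of $T_t$ for $t\ge m$. If $Y$ is not rigid, then with probability at least $1/(m!+1)$ the tuple $Y'$ is not a permutation of $Y$. So if the lemma fails, then $m\ge2$, and along a sequence of sets $A$ the probability that $Y'$ is not a permutation of $Y$ is at least some $\delta>0$.

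Fix $t>m$ and put $\eta=\phi(t)-\phi(t-m)$. Let $\mu_s$ and $\nu_s$ be the laws of $X_1$ and $Y$ given $T_t=s$. By (\ref{chainrule}), the variable
$$
\log\frac{\nu_{T_t}(Y)}{\prod_i\mu_{T_t}(Y_i)}
$$
has expectation at most $m\eta$. Its negative part has expectation at most $1$, since $\log^+z\le z$. Put $L=\exp(8(m\eta+1)/\delta)$. By Markov's inequality, outside an event of probability $\delta/4$,
\begin{equation}\label{prod}
\nu_s(y)\le L\prod_i\mu_s(y_i)\qquad\text{for }s=T_t\text{ and }y=Y,Y'.
\end{equation}

By (\ref{en}) there is $R$, independent of $N$, such that $r_t(T_t)\le R$ outside an event of probability $\delta/8$. Consider $s$ with $1\le r_t(s)\le R$. The support $V$ of $\mu_s$ has at most $tR$ elements. Let $U\subset\R^V$ be spanned by the vectors $\sum_i\mathbf e_{y_i}-\sum_i\mathbf e_{y_i'}$, where $y,y'\in V^m$ and $\Sigma y=\Sigma y'$. Let $v_a$ be the image of the basis vector $\mathbf e_a$ in $\R^V/U$.

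The subspace $U$ is rational, and up to relabelling it has only finitely many possibilities. So there is $B\ge1$, independent of $N$, such that any dependent $v_{a_1},\dots,v_{a_t}$ satisfy a nontrivial relation with integer coefficients of modulus at most $B$. The functional $\mathbf e_a\mapsto a$ vanishes on $U$, so the integers $a_1,\dots,a_t$ satisfy the same relation. Only $O_t(N^{t-1})$ tuples in $A^t$ satisfy such a relation. Call $s$ \emph{good} if $r_t(s)\le R$ and none of these tuples has sum $s$. Then $T_t$ is good with probability at least $1-\delta/8-O_t(1/N)$.

For good $s$, exchangeability shows that $\mu_s$ is the average of the uniform distributions on the entries of the representations of $s$. Thus Lemma \ref{forster} applies. The set
$$
P=\{(a,b):|\cos\angle(u_a,u_b)|\ge1/(2m)\}
$$
has $\mu_s\times\mu_s$-measure at most $8m^2/t$.

Suppose that $T_t=s$ is good and $Y'$ is not a permutation of $Y$. Both tuples are reduced and have distinct entries. In the identity $\sum u_{Y_i}=\sum u_{Y_i'}$, cancel the common entries and take the inner product with the longest remaining vector. This produces a pair in $P$. It occupies two positions of $(Y,-Y')$ whose entries have nonzero sum.

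The value $\nu_s(y)$ depends only on $\Sigma y$. So a value $(y,y')$ of $(Y,Y')$ satisfying (\ref{prod}) has conditional probability at most
$$
\sqrt{\nu_s(y)\nu_s(y')}\le L\prod_i\sqrt{\mu_s(y_i)\mu_s(y_i')}.
$$
For fixed positions of the pair, the sum of these bounds over all $(y,y')$ in question is at most $L\int|G||F|^{2m-2}$. Here, with the appropriate sign,
$$
F=\sum_a\sqrt{\mu_s(a)}\,e(ax),\qquad
G=\sum_{\substack{(a,b)\in P\\a\pm b\ne0}}\sqrt{\mu_s(a)\mu_s(b)}\,e((a\pm b)x).
$$
We have $\|F\|_{4m}\le2d\Lambda(4m)$ and $\|G\|^2\le8gm^2/t$. Therefore $\delta/2\le CLt^{-1/2}$ for large $N$, with $C$ independent of $t$.

It follows that $\phi(t)-\phi(t-m)\ge c\log t$ for all $t\ge t_0$ and $N\ge N_0(t)$, where $c>0$. The left side of (\ref{entropy}) is then $\gg t^2\log t$. Hence $\log M(2t)\gg t\log t$ for all large $t$. Since $M$ is nondecreasing, this contradicts $\mathbf M$. \quad$\square$

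\begin{lmm}\label{reduced}
For every fixed $p\ge1$ we have $R_p=o(N^{p/2})$.
\end{lmm}

\emph{Proof.} Suppose that $R_{2i}=o(N^i)$ for $1\le i\le m$. Then every set $P$ of $o(N^m)$ reduced $m$-tuples satisfies
\begin{equation}\label{sparse}
\Big\|\sum_{y\in P}e(x\Sigma y)\Big\|^2=o(N^m).
\end{equation}
Indeed, the left side counts pairs $y,y'\in P$ with equal sums. At most $m!|P|$ of these are permutations of each other. For the others, deleting cancelling pairs from $(y,-y')$ leaves a nonempty reduced tuple, so there are $O(\sum_iR_{2i}N^{m-i})$ of them. Applying (\ref{sparse}) to the reduced $p$-tuples with sum zero shows that the lemma for all even $p$ implies it for odd $p$.

Clearly $R_2=0$. Also $R_4=o(N^2)$ by Lemma \ref{rigid}, since the first two entries of a reduced solution are not rigid and have at most $g$ completions. Suppose that $2m+2$ is the least even $p$ for which the lemma fails. Then $m\ge2$. Let $\mathcal Z$ consist of the reduced $(2m+2)$-tuples with sum zero all of whose $m$-subtuples are rigid. By Lemma \ref{rigid}, (\ref{sparse}), (\ref{en}) and Cauchy--Schwarz, the last requirement removes only $o(N^{m+1})$ tuples. Thus $|\mathcal Z|\ge4\delta N^{m+1}$ along a sequence of sets $A$, for some $\delta>0$.

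\medskip
\emph{Step 1: links.} Let $C$ be a large constant. A \emph{link} is a quadruple $(v,y,w,z)\in A\times A^m\times A\times A^m$ such that $(y,v,-w,-z)\in\mathcal Z$ and
\begin{align}
r_{2m}(v-w)&\le CN^{m-1},\label{l1}\\
r_{m+2}(\Sigma y),\ r_{m+2}(\Sigma z)&\le CN,\label{l2}\\
r_{m+1}(\Sigma y+v),\ r_{m+1}(\Sigma y-w)&\le C^2\sqrt N.\label{l3}
\end{align}
Since $v+\Sigma y=w+\Sigma z$, the reverse $(w,z,v,y)$ is also a link.

By (\ref{en}), each of (\ref{l1}) and (\ref{l2}) fails for $O(N^{m+1}/C)$ members of $\mathcal Z$. For (\ref{l2}) we use that at most $m!$ rigid tuples have a given sum. If $y$ satisfies (\ref{l2}), call $u\in A$ heavy when $r_{m+1}(\Sigma y+u)>C^2\sqrt N$. There are at most $\sqrt N/C$ heavy elements. By rigidity, $m+2$ entries of a member of $\mathcal Z$ determine the others up to order. So only $O(N^{m+1}/C^2)$ members $(y,u_1,\dots,u_{m+2})$ have two heavy $u_i$. By symmetry, in at least half of those with at most one heavy $u_i$, neither $u_1$ nor $u_2$ is heavy. We may thus fix $C$ so that there are at least $\delta N^{m+1}$ links.

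A \emph{chain} of length $K$ is a sequence of links $(v_{i-1},y_i,v_i,z_i)$, $1\le i\le K$. Put $t=Km$, $Y=(y_1,\dots,y_K)\in A^t$ and $Z=(z_1,\dots,z_K)$. Then
$$
v_0+\Sigma Y=v_K+\Sigma Z.
$$
By (\ref{l1}), at most $CN^m$ links have one prescribed end, so there are $O(N^{t+1})$ chains. Implied constants may depend on $K$ in Steps 1--3. The matrix counting links from $v$ to $w$ is symmetric. For even $K$, the spectral theorem and Jensen's inequality therefore give at least $\delta^KN^{t+1}$ chains.

\medskip
\emph{Step 2: rigidity along chains.} We claim that for all $K$ and $\ve>0$ there is $R$ with the following property. For large $N$, after discarding at most $\ve N^{t+1}$ chains, $Y$ is always rigid with distinct entries, and
\begin{equation}\label{ind}
\sum_v\nu(Y,v)\le RN,\qquad\nu(Y,v)\le R\sqrt N.
\end{equation}
Here $\nu(Y,v)$ counts the remaining chains with given $Y$ and $v_K=v$.

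For $K=1$ this follows from (\ref{l2}) and (\ref{l3}). Assume it for $K$, and extend the remaining chains by one link. This misses at most $C\ve N^{t+m+1}$ chains of length $K+1$. Let $b_y(v,w)\le m!$ count the links with given $v,y,w$, and put $b_y(v)=\sum_wb_y(v,w)$. Then
$$
\nu(Y,v)\le r_{t+1}(\Sigma Y-v),\qquad
b_y(v)\le\min\{r_{m+1}(\Sigma y+v),\,C^2\sqrt N\}.
$$
Moreover,
\begin{align*}
\sum_Y\nu(Y,v)\nu(Y,v')&\le t!\,r_{2t+2}(v-v'),\\
\sum_yb_y(v)b_y(v')&\le m!\,r_{2m+2}(v-v'),\\
\sum_{y,w}b_y(v,w)b_y(v',w)&\le C^2\sqrt N\,r_{2m}(v-v').
\end{align*}
The first two bounds follow from the rigidity of $Y$ and $y$. For the third, choose $z,z'$ with $\Sigma z-v=\Sigma z'-v'$, and then use (\ref{l3}) to count $(y,w)$. We obtain
\begin{align*}
\sum_{Y,y}\Big(\sum_v\nu(Y,v)b_y(v)\Big)^2&\ll_R N\cdot N^{t+m+1},\\
\sum_{Y,y,w}\Big(\sum_v\nu(Y,v)b_y(v,w)\Big)^2&\ll_R\sqrt N\cdot N^{t+m+1}.
\end{align*}
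Indeed, the terms with $v\ne v'$ are estimated by (\ref{en}). For those with $v=v'$, use $\nu(Y,v)b_y(v)\ll_R N$, respectively $\nu(Y,v)b_y(v,w)\ll_R\sqrt N$, and the bound on the total number of chains.

Markov's inequality now gives (\ref{ind}) for length $K+1$, with a larger $R$, after we discard $\ve N^{t+m+1}$ further chains. By Lemma \ref{rigid} and the first bound in (\ref{ind}), only $o(N^{t+m+1})$ of the rest have $(Y,y)$ nonrigid or with a repeated entry. Since $\ve$ is arbitrary, the claim follows.

By the claim and reversal, in all but $o(N^{t+1})$ chains both $Y$ and $Z$ are rigid with distinct entries.

\medskip
\emph{Step 3: regular chains.} All but $o(N^{t+1})$ chains also have these properties:
\begin{itemize}
\item[(a)] $(v_{i-1},y_j)$ is rigid whenever $i<j$;
\item[(b)] for each $i$, no $m$-tuple $z$ of entries of $z_{i+1},\dots,z_K$ satisfies $v_i+\Sigma z_i-\Sigma z\in A$.
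\end{itemize}
To count failures of (a), choose $(v_{i-1},y_j)$ in $o(N^{m+1})$ ways, by Lemma \ref{rigid}. Complete link $j$ in $O(N)$ ways, by (\ref{l2}). Choose all other links except link $i$ successively, in $O(N^m)$ ways each. Both ends of link $i$ are now known, so it has $O(N^{m-1})$ choices. The product is $o(N^{t+1})$.

For (b), choose $v_i$ and the later links first. There are $O(1)$ choices of $z$ and $N$ choices of $v_i+\Sigma z_i-\Sigma z$. These determine the rigid tuple $z_i$ up to order, and (\ref{l3}) leaves $O(\sqrt N)$ choices of $(v_{i-1},y_i)$. So link $i$ has only $O(N^{3/2})=o(N^m)$ choices, which suffices.

Call a chain \emph{regular} if it satisfies (a) and (b), and $Y,Z$ are rigid with distinct entries. We claim that at most $(m+1)!^K\,t!/K!$ regular chains share a value of $(v_0,v_K,\Sigma Y,\Sigma Z)$.

This value determines the sets of entries of $Y$ and $Z$. Fix one of the $t!/K!$ possibilities for the unordered family of tuples $\{y_1,\dots,y_K\}$. Consider two regular chains with these data which agree in their first $i-1$ links. The tuple $(v_{i-1},y_i)$ is not rigid, since the members of $\mathcal Z$ are reduced. So by (a) both chains have the same $y_i$. By (b), their tuples $z_i$ have a common entry. Delete it; the rigidity of the $m$-subtuples of $(v_i,z_i)$ then shows that their tuples $(v_i,z_i)$ are permutations of each other. Hence each step has at most $(m+1)!$ possibilities, as claimed.

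\medskip
\emph{Step 4: growth of the moments.} Let $\Omega$ be the set of sums of rigid $t$-tuples with distinct entries, and put $G=(t!/N^t)^{1/2}F_\Omega$. Since $r_t=t!$ on $\Omega$, we have $\|G\|\le1$, and the coefficients of $G$ are dominated by those of $(F_A/\sqrt N)^t$. For even $K$, Steps 1--3 give
$$
\int|F_AG|^2\ge(1-o(1))\,N\,K!\Big(\frac{\delta}{(m+1)!}\Big)^K.
$$
On the other hand, H\"older's inequality gives
$$
\int|F_AG|^2\le\Big(\int|F_A|^{4t}\Big)^{\frac1{2t}}\Big(\int|G|^4\Big)^{\frac1{2t}}\Big(\int|G|^2\Big)^{1-\frac1t}\le\frac{\|F_A\|_{4t}^4}N.
$$
By (\ref{mom}), $(2dM(4Km))^4\ge K!\,(\delta/(m+1)!)^K$ for every even $K$. This contradicts $\mathbf M$. \quad$\square$

\subsection{Proof of Theorems \ref{trig}, \ref{main} and \ref{iff}}

Assume that all $\Lambda(q)$ are finite, and let $P_d$ be the $d$-th Fourier partial sum of $f$. We first show that for every finite set $I$
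\begin{equation}\label{rem}
\Big\|\sum_{k\in I}(f-P_d)(n_kx)\Big\|\ll d^{-\alpha/4}|I|^{1/2}.
\end{equation}
If $B$ is the set of terms of $(n_k)$ among $h,2h,\dots,2Jh$, then $|F_B|\ge|B|/2$ on a set of measure $1/(8J)$. By (\ref{khin}) with large $q$, $|B|\ll J^{\alpha/2}$. Hence the symmetric matrix
$$
\#\{(k,l)\in I^2:jn_k=j'n_l\},\qquad J<j,j'\le2J,
$$
has row sums, and therefore norm, $O(|I|J^{\alpha/2})$. Thus $\|\sum_{k\in I}(P_{2J}-P_J)(n_kx)\|^2\ll|I|J^{-\alpha/2}$. Summation over $J=d,2d,4d,\dots$ gives (\ref{rem}). In particular $\gamma_N$ is bounded.

Now assume $\mathbf D_2$ and $\mathbf M$. Write $\sum_{k\le N}P_d(n_{\sigma(k)}x)=\sum_{a\in A}c_ae(ax)$, where $A=-A\subset E_d$, $|A|\asymp N$ and $c_a=O(1)$. Its $p$-th moment is the sum of $c_{a_1}\cdots c_{a_p}$ over the tuples with sum zero. By Lemma \ref{reduced}, the tuples that do not split into cancelling pairs contribute
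$$
O\Big(\sum_{1\le i\le p}R_iN^{(p-i)/2}\Big)=o(N^{p/2}).
$$
The others exist only for even $p$, and contribute $(p-1)!!\,(\sum|c_a|^2)^{p/2}+O(N^{p/2-1})$. The method of moments, along subsequences on which the variance converges, proves (\ref{clt}) for $P_d$. By (\ref{rem}) it follows for $f$.

Conversely, $\mathbf D_2$ is necessary by Theorem \ref{nec}. Any sequence of finite sets $I$ with $|I|\to\infty$ has a subsequence whose members differ by $o(|I|^{1/2})$ elements from initial segments of one permutation. So (\ref{cos}) for all $\sigma$, together with uniform integrability, shows that $M(q)$ is the $L^q$ norm of $\mathcal N(0,1/2)$. This gives $\mathbf M$ and proves Theorem \ref{iff}.

Theorem \ref{main} follows, since (\ref{growth}) implies $\mathbf M$ and $\gamma_N$ is bounded. Under $\mathbf D_2^*$ the functions $P_d(n_kx)$ are orthogonal after finitely many are omitted, so $\gamma_N\to\|f\|^2$ by (\ref{rem}). In Theorem \ref{trig}, sufficiency uses only $E_1$, and necessity is the case $|a|=|b|=1$ of the next proof. \quad$\square$

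\subsection{Proof of Theorem \ref{nec}}

Let $\mathbf D_2$ fail for $a,b$, which we may take coprime, and put $f(x)=\cos2\pi ax+\cos2\pi bx$. Given $H$, choose $c\ne0$ for which $an_k+bn_l=c$ has sufficiently many solutions $(n_k,n_l)$. If $(u,u')$ is one of them, the others have the form $(u+bz,u'-az)$. Choose greedily $z_1,\dots,z_H$ among these $z$, so that the corresponding terms exceed $H$ and
$$
hu+h'u'+\sum h_iz_i\ne0
$$
for all integer coefficients of modulus at most $H$ with some $h_i\ne0$. Each choice excludes a number of values bounded in terms of $H$.

For large $H$, the $2H$ functions $f((u+bz_i)x)$, $f((u'-az_i)x)$ have disjoint spectra. Indeed, a common frequency would need the same $i$, and $j(u+bz_i)=j'(u'-az_i)$ forces $jb+j'a=0$ and $ju=j'u'$, whence $c=0$.

Considering Fourier coefficients, we see that along a subsequence of $H$ the finite-dimensional laws of $(ux,u'x,z_1x,z_2x,\dots)$ mod $1$ converge to those of some $(\xi,\xi',\zeta_1,\zeta_2,\dots)$. The $\zeta_i$ are independent, uniform, and independent of $(\xi,\xi')$, and $U=a\xi+b\xi'$ is uniform. Given $(\xi,\xi')$, the variables
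$$
W_i=f(\xi+b\zeta_i)+f(\xi'-a\zeta_i)
$$
are bounded and i.i.d., with mean zero and variance $2\|f\|^2(1+\kappa\cos2\pi U)$. Here $\kappa=1$ if $|a|=|b|$, and $\kappa=1/2$ otherwise.

Thus $(2L)^{-1/2}\sum_{i\le L}W_i$ tends to a mixture of centered normal laws with nonconstant variance, which is not Gaussian. The event $\cos2\pi U>1/2$ has probability $1/3$, and $\sqrt{5/4}>1.1$. So by the classical LIL, for any $l_0$ and all large $L$, the event
\begin{equation}\label{event}
\sum_{i\le l}W_i>1.1\,\|f\|\sqrt{4l\log\log2l}\quad\text{for some }l\in[l_0,L]
\end{equation}
has probability greater than $1/4$.

We build the permutation in stages. At stage $m$, append the least unused term, and let $N_m$ be the number of terms now listed. Take $l_0=N_m^3+2$, then $L$ large, and then $H$ large. Append the pairs $u+bz_i$, $u'-az_i$ for $i\le L$. We can make their frequencies different from all earlier ones, and the law of their normalized sum within $1/m$ of the mixture in the L\'evy metric. The counterpart of the open event (\ref{event}) still has measure greater than $1/4$.

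Apart from $O(\log N)$ terms, the summands of $S_N$ are orthogonal, so $\gamma_N\to\|f\|^2$. The earlier terms are negligible, since $N_m=o(\sqrt{l_0})$. Finally, the set on which infinitely many of the events occur has measure at least $1/4$. \quad$\square$

\subsection{Proof of Theorem \ref{thlil}}

Here $\Lambda(q)\ll\sqrt q$. We use the classical mesh inequality: if every element of $A\subset E_d$ is a sum of at most $L\ge2$ elements of $B\cup(-B)$, where $B\subset\Z$ is finite, then
\begin{equation}\label{mesh}
|A|\ll d^2|B|\log L.
\end{equation}
To prove it, note that all $bx$, $b\in B$, are within $1/(8L)$ of an integer on a set of measure at least $(8L)^{-|B|}$. There $|F_A|\ge|A|/2$, and we apply (\ref{khin}) with $q=|B|\log8L$. For $A$ in a single dilate of $(n_k)$, the factor $d^2$ is not needed.

Put $\ell=\log N$ and $G=\exp(\ell^{3/4})$. In the next two lemmas $C$ is fixed and $N$ is large. The first uses the sampling argument of Katz and Trevisan \cite{kt}.

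\begin{lmm}\label{quant}
Let $d\le\ell^C$ and $2\le p\le\ell^{1/8}$. Let $A_1,\dots,A_p\subset E_d$ be finite, with $A_1$ the largest, and put $\Pi=\prod|A_i|^{1/2}$. There are at most $e^{-\sqrt\ell}\,\Pi$ tuples in $\prod A_i$ with sum zero such that, for every $i\ge2$, the number $a_1+a_i$ has at most $|A_i|/G$ representations in $A_1+A_i$.
\end{lmm}

\emph{Proof.} The case $p=2$ is immediate. Put $\delta=e^{-\sqrt\ell}$ and $D=\delta^{-10}$, and suppose there are more than $\delta\Pi$ tuples. Let $\rho_i(c)$ count the representations of $-c$ by the sets other than $A_1,A_i$. By H\"older's inequality and (\ref{khin}),
$$
\sum_c\rho_i(c)^2\le D^{o(1)}\Pi^2/(|A_1||A_i|).
$$
So we lose at most $D^{-1+o(1)}\Pi$ tuples by requiring $\rho_i(a_1+a_i)\le D\Pi/(G|A_1|)$ for all $i$. Let $A'$ be the set of elements that begin at least $\delta\Pi/(4|A_1|)$ remaining tuples. Together they begin at least $\delta\Pi/4$ tuples, so H\"older's inequality gives $|A'|\ge|A_1|/D$.

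For each $a\in A'$, a greedy choice gives at least $G/D^2$ tuples beginning with $a$ whose sets $\{a_2,\dots,a_p\}$ are disjoint. Select each element of $\bigcup A_i$ independently with probability $\theta=G^{-1/(2p)}$. With probability at least $1-\exp(-G^{1/2}/D^2)=1-o(1)$, one of these sets is selected entirely. Hence there is $B$ with $|B|\le2p\theta|A_1|$ such that half the elements of $A'$ are sums of $p-1$ elements of $-B$. Now (\ref{mesh}) gives $1/D\ll d^2p\theta\log p$. This is impossible, since $\theta\le\exp(-\ell^{5/8}/2)$. \quad$\square$

\begin{lmm}\label{high}
Let $h$ be a real trigonometric polynomial of mean zero and degree at most $J$, where $2\le J\le\ell^C$. If $|I|=N$ and $q\le\ell^{1/8}$ is even, then
$$
\Big\|\sum_{k\in I}h(n_kx)\Big\|_q\ll\|h\|\sqrt{qN\log J}.
$$
\end{lmm}

\emph{Proof.} Let $\|h\|=1$ and $A=\{jn_k:0<|j|\le J,\ k\in I\}$. The coefficients $c_a$ of the sum have modulus at most $2J$. The set $\mathcal C=\{c:r_2(c)>|A|/G\}$ has at most $G^2r_4(0)/|A|^2\le G^3$ elements.

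For a $q$-tuple with sum zero, join two positions when their entries have sum in $\mathcal C$. By Lemma \ref{quant}, graphs with an isolated vertex contribute $o(N^{q/2})$ to the $q$-th moment. Graphs with fewer than $q/2$ components contribute at most $2^{q^2}(2JG^3)^q|A|^{q/2-1}=o(N^{q/2})$. The remaining graphs are perfect matchings. They contribute at most $(qW)^{q/2}$, where, by the row sum bound for a symmetric matrix,
$$
W=\sum_{a+b\in\mathcal C}|c_ac_b|\le\max_{j'}\#\{(j,k,l):jn_k+j'n_l\in\mathcal C\}.
$$
Here $k,l\in I$ and $0<|j|,|j'|\le J$.

Fix $j'$. Each $k$ and each $l$ occurs in at most $2J|\mathcal C|=N^{o(1)}$ triples. If $(k,l)$ occurs with $j_1\ne j_2$, then $(j_1-j_2)n_k\in\mathcal C-\mathcal C$; such pairs account for $N^{o(1)}$ triples. Split $I$ greedily into $N^{o(1)}$ classes $I'$, so that different $k$ in one class never occur with the same $l$. By (\ref{mesh}) with $B=\mathcal C\cup\{n_k:k\in I'\}$, only $O((|I'|+|\mathcal C|)\log J)$ values of $l$ occur with $k\in I'$. Summing over the classes gives $W\ll N\log J$. \quad$\square$

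\medskip
Fix $d$, and put $Z_N=N^{-1/2}\sum_{k\le N}P_d(n_{\sigma(k)}x)$. Let $N'\ge N$ and $|s|,|s'|\le1$, and expand the moments of $sZ_N+s'Z_{N'}$ as in Section 4.2. A cancelling pair contributes $O(1)$ after summation. By $\mathbf D_2$, Lemma \ref{quant} applies to every nonempty reduced remainder. Tuples with two different pairings contribute $p^{O(p)}/N$. Hence the moments of order $p\le\ell^{1/8}$ differ by $O(e^{-\sqrt\ell/2})$ from those of the centered normal law with the same variance. Taylor's formula gives
\begin{equation}\label{cf}
\int e^{i(sZ_N+s'Z_{N'})}=e^{-\|sZ_N+s'Z_{N'}\|^2/2}+O(\ell^{-20})\qquad(|s|,|s'|\le\ell^{1/20}).
\end{equation}

\emph{Upper bound.} Let $N$ run through $\lfloor(1+\ve)^m\rfloor$, and put $q=2\lceil\log\ell\rceil$. If $\beta>\limsup\|Z_N\|^2$, the $q$-th moment shows that $|Z_N|\le\sqrt{\beta q}$ outside a set of measure $O(\ell^{-1-c})$, with $c>0$.

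Choose $J=2^id\asymp\ell^{8/\alpha}$. By (\ref{rem}) and the Rademacher--Menshov dyadic decomposition, the maximum of the first $N$ partial sums for $f-P_J$ has $L^2$ norm $O(\sqrt N/\ell)$. So it is at most $\sqrt N$ outside a set of measure $O(\ell^{-2})$.

For $N^{1/4}\le|I|\le N$, Lemma \ref{high}, applied to dyadic blocks of frequencies, gives $\|\sum_{k\in I}h(n_kx)\|_q\le K\sqrt{q|I|}$. Here $K\ll1$ for $h=P_d$, and $K\ll d^{-\alpha/4}$ for $h=P_J-P_d$. Shorter sums are trivially $O(N^{1/4}\sqrt J)$. By dyadic decomposition, the maximal partial sum over an interval of length $L\le N$ has $L^q$ norm
$$
\ll\sum_{i\ge0}2^{i/q}K\sqrt{qL2^{-i}}+N^{1/3}\ll K\sqrt{qL}+N^{1/3}.
$$
It has this order of magnitude outside a set of measure $e^{-q}\le\ell^{-2}$.

Use this with $L=N$ for $P_J-P_d$, and between consecutive values of $N$ for $P_d$. Apply the Borel--Cantelli lemma and let $\ve\to0$. Almost everywhere, $\limsup|S_N|/\sqrt{2N\log\log N}$ is then $O(d^{-\alpha/4})$ for $f-P_d$, and at most $\limsup\|Z_N\|$ for $P_d$. With (\ref{rem}) this proves the upper bound, and the whole theorem when $\gamma=0$.

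\emph{Lower bound.} Let $0<\beta<\liminf\|Z_N\|^2$. For large $n$, let $m$ run through the multiples of $\lceil\log^2n\rceil$ in $[n,2n]$. Since $\int Z_NZ_{N'}\ll\sqrt{N/N'}$, distinct $Z_{2^m}$ have covariance $O(n^{-20})$. Put $\lambda=\sqrt{2\beta\log n}$ and $\psi(y)=\exp(-(y-\lambda)^2/(2\ve))$. By (\ref{cf}) and Fourier inversion, the variables $\psi(Z_{2^m})\in[0,1]$ have means $\gg n^{-1+c}$, with $c>0$, and mutual covariances $O(n^{-20})$. By Chebyshev's inequality their sum is at least $1$ with probability tending to $1$. In that case some $Z_{2^m}$ is at least $\lambda-\sqrt{2\ve\log n}$. So the limsup in (\ref{eqlil}) for $P_d$ is at least $\sqrt\beta-\sqrt\ve$ a.e. Let $\ve\to0$, $\beta\to\liminf\|Z_N\|^2$, and then $d\to\infty$. \quad$\square$

\subsection{Proof of Theorems \ref{ex1} and \ref{ex2}}

We construct finite sets $\mathcal E_m$ of nonzero vectors with nonnegative integer coordinates, using separate coordinates for different $m$. Put $H_m=2+|\mathcal E_1|+\dots+|\mathcal E_m|$. Map the basis vectors to positive integers growing so fast that a signed sum of at most $H_m$ of our vectors has nonzero image whenever its $m$-th component is nonzero. The images of our vectors form the sequence $(n_k)$.

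Condition $\mathbf D_2^*$ passes from the vectors to the sequence, since for fixed $a,b$ only finitely many blocks can acquire new coincidences. For even $q$, inequality (\ref{khin}) passes with an additive loss of at most $\sqrt q$ in the constant, since the blocks with $H_m<q$ have fewer than $q$ elements in total. By taking the growth fast enough, we also make the joint law of the characters in each block as close as we wish to their law under Haar measure on the torus. It therefore suffices to work on tori.

\medskip
\emph{Proof of Theorem \ref{ex1}.} Fix an integer $h\ge\max(2,q/2)$. For a large prime $p$ and $0\le y<p$, let $\mathbf y=(y,y^2,\dots,y^h)$, with coordinates reduced to $[0,p)$. Our blocks will be subsets of the sets $\{(1,\mathbf y)\}$. By Newton's identities, a sum of $h$ vectors determines its summands, so $\Lambda(2h)<\infty$. For $p>|a|+|b|$, the congruences $ay+by'\equiv c_1$ and $ay^2+by'^2\equiv c_2$ have at most two solutions with $y\ne y'$. This gives $\mathbf D_2^*$.

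Let $0\le w\le1$ be smooth, supported in $(0,1)^h$, and equal to $1$ on $[\ve,1-\ve]^h$. Each coordinate of $\mathbf y$ takes a given value at most $h$ times. So for small fixed $\ve$, at most $p/100$ of the numbers $w(\mathbf y/p)$ differ from $1$. Write $\theta=(b+u)/p$ with $b\in\Z^h$ and $u\in[0,1)^h$. The Fourier coefficients $c_n$ of $w(\xi)e(u\cdot\xi)$ decay faster than any power, uniformly in $u$, and
$$
\sum_yw(\mathbf y/p)e(\theta\cdot\mathbf y)=\sum_{n\in\Z^h}c_n\sum_ye((b+n)\cdot\mathbf y/p).
$$
By Weil's bound \cite{we}, the inner sum has modulus at most $h\sqrt p$ unless $b+n\equiv0\pmod p$. Hence the left side has modulus at most $C\sqrt p$ whenever $b$ is at distance at least $\sqrt p$ from $p\Z^h$. This covers all $\theta$ outside a set of measure $o(1)$.

Keep each vector $(1,\mathbf y)$ independently with probability $w(\mathbf y/p)$. At least $0.99p$ vectors remain. Fix a large $\lambda\ge C$. By Hoeffding's inequality and Fubini's theorem, for some selection the cosine sum exceeds $2\lambda\sqrt p$ in modulus only on a set of measure at most $2e^{-200\lambda^2}+o(1)$. The normal law in (\ref{cos}) would give measure at least $e^{-5\lambda^2}$. Take these selections, for rapidly growing primes, as the blocks $\mathcal E_m$. Then (\ref{cos}) fails along the ends of the blocks. \quad$\square$

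\medskip
\emph{Proof of Theorem \ref{ex2}.} As in G\'al's construction \cite{gal}, let $\mathcal J$ be the set of divisors of a product of distinct primes. Take all these primes greater than $m$, with $\prod(1+1/p)>24m^2$. The block $\mathcal E_m$ is a union of several sets of the form
$$
\{j\mathbf e_i+\mathbf e_j':j\in\mathcal J,\ 1\le i\le L\},
$$
each with its own basis vectors $\mathbf e_i,\mathbf e_j'$ and its own $L$. Two applications of Khinchin's inequality give $\Lambda(q)\ll q$. If $m>|a|+|b|$, then $aj+bj'=0$ forces $j=j'$. Comparing coordinates therefore shows that $az+bz'$ is nonzero for distinct vectors $z,z'$ in such blocks, and determines them up to boundedly many choices. So $\mathbf D_2^*$ holds.

List each set in the order of $i$. On the torus, each $i$ contributes $\sum_{j\in\mathcal J}f(j\xi_i+\eta_j)$. Given $\eta$, these contributions are bounded and i.i.d.\ with mean zero. At $\eta=0$, Parseval's identity gives their variance as
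$$
\frac1{12}\sum_{j,j'\in\mathcal J}\frac{\gcd(j,j')^2}{jj'}=\frac{|\mathcal J|}{12}\prod\Big(1+\frac1p\Big)>2m^2|\mathcal J|.
$$
The inequality persists for $\eta$ in a neighborhood of $0$. Use so many sets that, with probability greater than $1-1/(2m)$, one of them has its $\eta$ in this neighborhood. Then choose their lengths $L$ successively very large. By the classical LIL, with probability greater than $1-1/m$ we have $S_N>m\sqrt{2N\log\log N}$ for some $N$ in the $m$-th block, whatever the values of the earlier terms. Since $f$ is continuous a.e., this remains true after passing to the integers. Hence the limsup is infinite a.e. \quad$\square$

\end{document}
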